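\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\VV}{\mathcal V}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ol}{\overline}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bU}{\mathbf U}

\begin{document}

\title[Graded $K$-theory and the Morita equivalence of graph algebras]
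{Graded $K$-theory, filtered $K$-theory and\\ the Morita equivalence of graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16S88, 16D90, 19D50, 46L35}
\keywords{Leavitt path algebra, graph $C^*$-algebra, graded Grothendieck group, filtered $K$-theory, Morita equivalence}

\begin{abstract}
We prove that an isomorphism between the graded Grothendieck groups $K_0^{\gr}$ of the Leavitt path algebras of two arbitrary graphs, as ordered modules, induces an isomorphism of their entire algebraic filtered $K$-theory, in all degrees. If every vertex emits at most countably many edges, we prove that the algebras themselves are Morita equivalent, and that they are isomorphic if they are unital and the class of the unit is preserved. The condition on the vertices cannot be dropped. As applications, countable graphs with the same graded $K$-theory have stably isomorphic $C^*$-algebras, and countably infinite strongly connected graphs whose $C^*$-algebras have the same $K$-groups have Morita equivalent Leavitt path algebras.
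\end{abstract}

\maketitle

\section{Introduction}

A Leavitt path algebra is built from a directed graph by a short list of relations, and very different graphs can produce the same algebra. Deciding when this happens is the classification problem of the subject. It runs parallel to the classification problems for graph $C^*$-algebras and for shifts of finite type (see the survey \cite{ch}).

On the analytic side the leading invariant is \emph{filtered $K$-theory}, which records the $K$-groups of the gauge invariant subquotients and the exact sequences joining them. Eilers, Restorff, Ruiz and S\o rensen used it to classify the unital graph $C^*$-algebras \cite{errs2}, and they defined its algebraic version in \cite{errs}. On the algebraic side, Hazrat \cite{haz} proposed \emph{graded $K$-theory}. Here one starts with graphs $E$ and $F$, a field $k$ and an isomorphism of ordered $\Z[x,x^{-1}]$-modules
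\begin{equation}\label{phi}
\varphi\colon K_0^{\gr}(L_k(E))\longrightarrow K_0^{\gr}(L_k(F)).
\end{equation}
Ara, Hazrat and Li \cite{ahl} compared the two invariants. Their main theorem says that, if $E$ and $F$ are row-finite, then $\varphi$ induces an isomorphism of a quotient of filtered $K$-theory in degrees $0$ and $1$. In this quotient each $K_1$-group is divided by the classes of the units $1-2v$, where $v$ runs through the vertices.

More has since been proved for graphs with finitely many vertices. Boyle \cite{boyle} showed that shift equivalence implies flow equivalence, so that for finite graphs without sinks \eqref{phi} gives a Morita equivalence. Brix and Ruiz \cite{br} proved the unital version for the same graphs. For finite graphs, Arnone and Corti\~nas \cite{ac} obtained an equivalence in graded bivariant $K$-theory, and Arnone \cite{arnone} and Va\v s \cite{vasfull} lifted maps of $K_0^{\gr}$ to graded homomorphisms. With infinitely many vertices there are results for special classes, such as Va\v s's work on graphs with disjoint cycles \cite{vascycles}. For $C^*$-algebras, Bentmann and Meyer have a classification up to stable isomorphism in the purely infinite case with finitely many ideals \cite{bm1}, and a more general one up to stable homotopy equivalence \cite{bm2}.

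Our purpose is to find out how much of the ungraded algebra is determined by $K_0^{\gr}$. We first remove all three restrictions from the theorem of \cite{ahl}. For \emph{arbitrary} graphs, $\varphi$ induces isomorphisms of the full $K$-groups
\[
\alpha_{J/I,n}\colon K_n(J/I)\longrightarrow K_n(\varphi(J)/\varphi(I)),\qquad n\in\Z,
\]
for all graded ideals $I\subseteq J$, and these commute with the long exact sequences (Theorem~\ref{thmFK}).

Our main result is that the agreement of these invariants comes from an equivalence of the algebras. Call a graph \emph{row-countable} if each vertex emits at most countably many edges. All row-finite graphs and all countable graphs are of this kind. We prove that \emph{if $E$ and $F$ are row-countable and there is an isomorphism \eqref{phi}, then $L_R(E)$ and $L_R(F)$ are Morita equivalent for every unital ring $R$}. If the algebras are unital and $\varphi$ preserves the class of the unit, they are isomorphic (Theorem~\ref{main}). Nothing is assumed about sinks, cycles, or the number of vertices or ideals. The statement fails once a vertex may emit uncountably many edges (Example~\ref{uncountable}).

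The proof does not use the classification of finite graphs up to flow equivalence, on which \cite{boyle,br} rest. We replace $E$ and $F$ by row-finite graphs on one vertex set, whose adjacency matrices satisfy
\[
1-A=U(1-B)
\]
for an invertible integer matrix $U$ that respects the ideals. This step adapts Fitting's argument, in the way it is used in \cite{boyle}. The main step is an exchange lemma (Lemma~\ref{exchange}). It says that, without changing the algebra of $B$, we can make one more row of $B$ equal to the corresponding row of $A$, \emph{while fixing all the generators that have already been matched}. The idea of realising $U$ by elementary operations on positive matrices comes from Franks \cite{franks} and Boyle \cite{boylepos}; we control these operations through the graph monoid of \cite{amp}. A back-and-forth argument, as in Elliott's classification of AF algebras, then gives the isomorphism.

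The results of the paper fit together as follows.
\[
\xymatrix@C=5pc@R=2.4pc{
K_0^{\gr}(L_k(E))\cong K_0^{\gr}(L_k(F))
 \ar@{=>}[r]^-{\text{all graphs}}\ar@{=>}[d]_{\text{row-countable}}\ar@{=>}[dr]^-{\text{countable}}
 & \txt{isomorphic filtered\\ $K$-theory}\\
\txt{$L_R(E)$ and $L_R(F)$\\ Morita equivalent}
 & \txt{$C^*(E)$ and $C^*(F)$\\ stably isomorphic}
}
\]
The same method shows that two countably infinite strongly connected graphs have Morita equivalent Leavitt path algebras whenever their $C^*$-algebras have the same $K$-groups (Proposition~\ref{KP}). For finitely many vertices this is due to Ruiz and Tomforde \cite{rt}, building on S\o rensen \cite{sor}.

Finally, Hazrat's conjecture, recalled in \cite{ahl}, predicted that for finite graphs the Morita equivalence and the isomorphism above can be chosen graded. Bilich and Dor-On \cite{bd} have recently disproved both predictions. Theorem~\ref{main} shows that both hold, for all row-countable graphs, once the grading is dropped from the conclusion. We do not address the gauge equivariant question for $C^*$-algebras.

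\section{The monoids of graph algebras}

\subsection{Graphs and Leavitt path algebras}

Our terminology follows \cite{book}. A vertex of a graph $E=(E^0,E^1,r,s)$ is \emph{regular} if it emits a finite nonzero number of edges. A \emph{descendant} of $v$ is the range of a path, possibly of length $0$, that starts at $v$. A set of vertices is \emph{hereditary} if it contains the descendants of its members. A \emph{return path} at $z$ is a path of positive length from $z$ to $z$ that does not visit $z$ in between.

The $*$-ring $L_\Z(E)$ is generated by orthogonal projections $v\in E^0$ and elements $e\in E^1$, subject to
\[
s(e)e=e=er(e),\qquad e^*f=\delta_{e,f}r(e),\qquad v=\sum_{s(e)=v}ee^*\quad(v\text{ regular}).
\]
It is $\Z$-graded, with the edges in degree $1$. For a unital ring $R$ we put $L_R(E)=R\otimes L_\Z(E)$. The elements $nv$, for $n\neq0$, are nonzero, and a graded homomorphism on $L_\Z(E)$ that kills none of them is injective. This is the graded uniqueness theorem \cite[Proposition~3.4, Theorem~5.3]{tom}; it passes to uncountable graphs by direct limits.

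The \emph{corner} at $X\subseteq E^0$ is $\sum_{v,w\in X}vL_\Z(E)w$. It is \emph{full} if $X$ generates $L_\Z(E)$ as an ideal. The corner at a hereditary set is the Leavitt path ring of the graph restricted to that set.

\subsection{The monoid of an adjacency matrix}

A commutative monoid is preordered by $a\le a+c$. An element $a$ is an \emph{order unit} if every element lies below a multiple of $a$.

For a row-finite graph $E$ with vertex set $V$, let $M(E)$ be the quotient of the free commutative monoid $\N^{(V)}$ by the relations $v=\sum_{s(e)=v}r(e)$, for $v$ regular. To \emph{rewrite} an element of $\N^{(V)}$ is to replace, finitely many times, a summand $v$ by the right side of its relation. We need the following results of Ara, Moreno and Pardo \cite[Theorem~3.5, Lemma~4.3, Proposition~4.4, Theorem~6.3]{amp}.

\begin{lem}\label{amp}
Let $E$ be a row-finite graph.
\begin{enumerate}[\upshape(1)]
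\item The map $v\mapsto[v]$ identifies $M(E)$ with the monoid $\VV(L_k(E))$ of finitely generated projective modules.
\item Two elements of $\N^{(V)}$ are equal in $M(E)$ if and only if they can be rewritten to a common element.
\item $M(E)$ is a refinement monoid.
\item $M(E)$ is separative. In particular, two order units with the same image in the group completion are equal.
\end{enumerate}
\end{lem}

All our matrices have finitely many nonzero entries in each row and act on finitely supported row vectors. We write $A_v=vA$ for the row of $A$ at $v$, and $A_{XY}$ for the $X\times Y$ block. An \emph{adjacency matrix} on $V$ is a $V\times V$ matrix over $\N$ with no zero row. We identify it with the graph whose edges from $v$ to $w$ are the triples $(v,w,i)$, $1\le i\le A_{vw}$, and we put $L(A)=L_\Z(A)$. The restriction to a hereditary set $H$ is $A|H$. For $S\subseteq V$, the graph $A\setminus S$ is obtained by deleting the edges with source in $S$; all vertices are kept. The equation $M(A)=M(B)$ means that the two congruences on $\N^{(V)}$ coincide.

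For vertices $v$ and $w$, write $w\preceq v$ if $w\le nv$ in $M(A)$ for some $n$.

\begin{lem}\label{her}
Let $A$ be an adjacency matrix and $H$ a hereditary set.
\begin{enumerate}[\upshape(1)]
\item The map $M(A|H)\to M(A)$ is injective, and its image is closed under passing to smaller elements.
\item If $w\preceq v$, then $w$ can be rewritten to a sum of descendants of $v$. If $w$ also lies on a cycle, then $w$ is a descendant of $v$.
\item Let $S\subseteq H$ be finite, and let $z\in S$ satisfy $h\preceq z$ for all $h\in H$. Then $\omega=\sum_{u\in S}(u+A_u)$ is an order unit of $M((A|H)\setminus S)$.
\end{enumerate}
\end{lem}

\begin{proof}
Rewriting preserves $\N^{(H)}$, and a rewriting of $a+c$ is a sum of rewritings of $a$ and of $c$. So (1) and the first part of (2) follow from Lemma~\ref{amp}(2). Every rewriting of a vertex on a cycle contains a vertex of that cycle, which gives the second part of (2).

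For (3), let $D$ be the set of descendants of $S$. Each vertex of $D$ descends, in $A\setminus S$, from a vertex occurring in $\omega$, so it lies below $\omega$. By (2), each $h\in H$ can be rewritten into $\N^{(D)}$. This can be done without ever rewriting a vertex of $D$, and hence without using the rows in $S$.
\end{proof}

The equivalence classes of $\preceq$ in $V$ are simply called \emph{classes}. For a class $p$, let $V_{\le p}$ be the set of vertices below $p$ for $\preceq$, and put $V_{<p}=V_{\le p}\setminus p$. Both sets are hereditary, so a path between two vertices of $p$ stays in $p$. Let $C_A(p)$ be the set of vertices of $p$ that lie on a cycle.

\begin{lem}\label{classes}
Suppose $C_A(p)\ne\emptyset$. Then every vertex of $p$ has a path to every vertex of $C_A(p)$, and $C_A(p)\cup V_{<p}$ is hereditary. Moreover, one of the following holds.
\begin{enumerate}[\upshape(1)]
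\item The class $p$ contains exactly one cycle, and no $z\in p$ satisfies $2z\le z$ in $M(A)$.
\item Every $z\in C_A(p)$ has at least two return paths and satisfies $2z\le z$ in $M(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertions follow from Lemma~\ref{her}(2). Put $C=C_A(p)$. If some vertex of $C$ emits two edges into $C$, then each $z\in C$ has two return paths, and rewriting along them gives $2z\le z$. Otherwise $C$ is a single cycle. The function that is $1$ on $C$ and $0$ on $V_{<p}$ then defines a homomorphism from the monoid of $C\cup V_{<p}$ to $\N$. By Lemma~\ref{her}(1) this monoid contains every $z\in p$ and everything below it. The value at $z$ is positive, which excludes $2z\le z$.
\end{proof}

\subsection{The monoid $\VV^{\gr}$}\label{grmonoid}

Put $\Lambda=\Z[x,x^{-1}]$ and $\Lambda^+=\N[x,x^{-1}]$. Let $E$ be any graph. For $v\in E^0$ and a finite set $X\subseteq s^{-1}(v)$, put $q_{v,X}=v-\sum_{e\in X}ee^*$, so that $q_{v,\emptyset}=v$. We let $x$ act on graded modules by the shift for which $[ee^*]=x[r(e)]$. By \cite[Proposition~5.7]{ahls}, the monoid $\VV^{\gr}(L_k(E))$ is generated over $\Lambda^+$ by the $q_{v,X}$, with the defining relations
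\begin{equation}\label{pres}
q_{v,Y}=q_{v,X}+x\sum_{e\in X\setminus Y}r(e)\quad(Y\subseteq X),\qquad q_{v,s^{-1}(v)}=0\quad(v\text{ regular}).
\end{equation}
It is cancellative, and is thus the positive cone of $K_0^{\gr}(L_k(E))$. The map $I\mapsto\VV^{\gr}(I)$ identifies the graded ideals with the shift invariant order ideals \cite[Corollary~5.8, Theorem~5.11]{ahls}. Therefore \eqref{phi} induces a lattice isomorphism $I\mapsto\varphi(I)$ of graded ideals.

We also use that graded ideals and graded quotients of Leavitt path algebras are again Leavitt path algebras, the latter as graded algebras \cite[\S\S2.4--2.5]{book}. In particular all graded subquotients have local units. Since $I\cap J=IJ$, the lattice of graded ideals is distributive.

\section{Graded $K$-theory gives the whole filtered $K$-theory}

In this section $E$ and $F$ are arbitrary, and $K$ denotes nonconnective algebraic $K$-theory. We would like to lift $\varphi$ to a homomorphism, as in \cite{arnone,vasfull}. Vertices that emit uncountably many edges can prevent this. We therefore lift $\varphi$ on a row-finite model of each graded quotient, compatibly with the quotient maps.

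For a $\Z$-graded $k$-algebra $R$ with homogeneous local units, let $M_\Z(R)$ be the algebra of finitely supported $\Z\times\Z$ matrices. Let $\ol R$ be the subalgebra of matrices whose $(i,j)$ entry has degree $i-j$. Then $K_0^{\gr}(R)=K_0(\ol R)$, and $M_\Z(R)\cong\ol R\rtimes\Z$ for the automorphism $\sigma$ that shifts both indices. The algebra $\ol{L_k(E)}$ is the Leavitt path algebra of the acyclic covering graph of $E$ \cite[\S5]{ahls}, so it is locally matricial \cite[Theorem~3.4.1]{book}. Ideals, quotients, corners and matrix algebras of locally matricial algebras are locally matricial. On such algebras $K_0$ takes short exact sequences to short exact sequences.

\begin{lem}\label{Kiso}
Let $h\colon R\to R'$ be a graded $k$-algebra homomorphism, where $\ol R$ and $\ol{R'}$ are locally matricial. If $K_0^{\gr}(h)$ is an isomorphism, then so are $K_n(\ol h)$ and $K_n(h)$, for all $n$.
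\end{lem}

\begin{proof}
The natural product map $K_0(\ol R)\otimes K_n(k)\to K_n(\ol R)$ is an isomorphism, since it is one for matricial algebras. This settles $K_n(\ol h)$. For a regular supercoherent ring $C$ with an automorphism $\sigma$ there is a natural exact sequence
\[
\cdots\longrightarrow K_n(C)\xrightarrow{1-\sigma}K_n(C)\longrightarrow K_n(C\rtimes\Z)\longrightarrow K_{n-1}(C)\longrightarrow\cdots
\]
(\cite{wald}; see \cite[Theorem~3.6 and \S7]{abc}). It applies to $k$ and to the unitisation of $\ol R$ over $k$, and so, by excision for rings with local units, to $\ol R$. Since $K_n(\ol R\rtimes\Z)\cong K_n(R)$ naturally, the Five Lemma finishes the proof.
\end{proof}

Put $L=L_k(E)$ and $L'=L_k(F)$. For a graded ideal $I$ of $L$ we define a graph $E_I$. Its vertices are the vertices of $E$ that are not in $I$. Its edges are those $e\in E^1$ for which $r(e)\notin I$ and $q_{s(e),X}\in I$ for some finite $X$.

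If $q_{v,X}\in I$ and $e\in s^{-1}(v)\setminus X$, then $r(e)=e^*q_{v,X}e\in I$. Hence $E_I$ is row-finite, and its regular vertices are the $v\notin I$ with $q_{v,X}\in I$ for some $X$. The generators of $L_k(E_I)$ satisfy their relations in $L/I$, so we have a graded homomorphism
\[
\pi_I\colon L_k(E_I)\longrightarrow L/I.
\]
For $I\subseteq J$ there is a homomorphism $L_k(E_I)\to L_k(E_J)$ that kills the vertices in $J$ and the edges with range in $J$, and fixes the other generators. With these maps $\pi_I$ is natural in $I$.

The group $K_0^{\gr}(I)$ is generated over $\Lambda$ by those $q_{v,X}$ that lie in $I$. By \eqref{pres}, the module $K_0^{\gr}(L/I)$ is therefore generated by $E^0$, with one relation $v=x\sum_{e\in X}r(e)$ for each $q_{v,X}\in I$. After the vertices in $I$ are deleted, this is the presentation of $K_0^{\gr}(L_k(E_I))$. Thus $K_0^{\gr}(\pi_I)$ is an isomorphism of groups.

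Now fix $\varphi$ as in \eqref{phi}. For $v\in E^0$ choose a graded finitely generated projective right $L'$-module $P_v$ of class $\varphi(v)$. Put $Q_v=\bigoplus_{s(e)=v}xP_{r(e)}$, where $xP$ is the shift of $P$. We abbreviate $P/P\varphi(I)$ to $P^I$.

\begin{lem}\label{glue}
Let $v\in E^0$. For each graded ideal $I$ that contains some $q_{v,X}$, one can choose a graded isomorphism $\theta_{v,I}\colon Q_v^I\to P_v^I$, in such a way that $\theta_{v,I}$ induces $\theta_{v,J}$ whenever $I\subseteq J$.
\end{lem}

\begin{proof}
Let $I_X$ be the ideal generated by $q_{v,X}$. It contains $ee^*$ for $e\in s^{-1}(v)\setminus X$. It follows that $I_X\subseteq I_Y$ for $Y\subseteq X$, and that $I_X+I_Y=I_{X\cap Y}$. It suffices to find compatible isomorphisms $\theta_X$ for the ideals $I_X$. Indeed, if $I$ contains $I_X$ and $I_Y$, then $\theta_X$ and $\theta_Y$ induce the same map as $\theta_{X\cup Y}$.

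We use induction on $|X|$. For $X=\emptyset$ both modules are zero. Let $X\ne\emptyset$ and $J=\bigcap_{Y\subsetneq X}I_Y$. Only the summands of $Q_v$ with $e\in X$ survive in $Q_v^{I_X}$, so the maps $\theta_Y^{\pm1}$, for $Y\subsetneq X$, are given by finite matrices of a fixed size. Those for $Y$ and $Y'$ agree modulo $\varphi(I_Y)+\varphi(I_{Y'})$. By the Chinese Remainder Theorem for a distributive lattice of ideals, they are all induced by one graded isomorphism $\theta\colon Q_v^J\to P_v^J$ and its inverse.

Applying $\varphi$ to $v=q_{v,X}+x\sum_{e\in X}r(e)$ shows that there is some graded isomorphism $\theta'\colon Q_v^{I_X}\to P_v^{I_X}$. Its reduction differs from $\theta$ by a graded automorphism of $P_v^J$. The degree zero endomorphisms of $P_v^{I_X}$ form a unital locally matricial algebra, and units lift from the quotients of such an algebra. So the automorphism lifts, and composing the lift with $\theta'$ gives $\theta_X$.
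\end{proof}

\begin{thm}\label{thmFK}
Let $E$ and $F$ be arbitrary graphs, $k$ a field, and $\varphi$ an isomorphism of ordered $\Lambda$-modules as in \eqref{phi}. Then there are isomorphisms
\[
\alpha_{J/I,n}\colon K_n(J/I)\longrightarrow K_n(\varphi(J)/\varphi(I))
\]
for all $n\in\Z$ and all graded ideals $I\subseteq J$ of $L_k(E)$. They are natural in the pair $(I,J)$ and commute with the long exact sequences of all triples $I\subseteq J\subseteq J'$. The map $\alpha_{J/I,0}$ is an order isomorphism, and it is obtained from $\varphi$ by forgetting the grading.
\end{thm}

\begin{proof}
Put $P_w=wL'$ for $w\in F^0$, and form the graded algebra
\[
C_I=\bigoplus_{u,u'\in E^0\sqcup F^0}\Hom_{L'}(P_{u'}^I,P_u^I).
\]
It contains $L'/\varphi(I)$ as the corner at $F^0$. The algebra $\ol{C_I}$ is locally matricial and has $\ol{L'/\varphi(I)}$ as a full corner, so the inclusion is an isomorphism on $K_0^{\gr}$. Define $\rho_I\colon L_k(E_I)\to C_I$ by sending $v$ to the identity of $P_v^I$, and $e$ and $e^*$ to the $e$-components of $\theta_{s(e),I}$ and of its inverse. By Lemma~\ref{glue} the diagram
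\begin{equation}\label{zigzag}
L/I\xleftarrow{\ \pi_I\ }L_k(E_I)\xrightarrow{\ \rho_I\ }C_I\longleftarrow L'/\varphi(I)
\end{equation}
is natural in $I$. On $K_0^{\gr}$, the map $\rho_I$ equals $\pi_I$ followed by the isomorphism induced by $\varphi$, as one sees on the vertices. By Lemma~\ref{Kiso}, all three maps in \eqref{zigzag} are equivalences of $K$-theory spectra.

By excision, $K(J/I)$ is naturally the homotopy fibre of $K(L/I)\to K(L/J)$. The long exact sequence of a triple is the one that relates the three homotopy fibres of $K(L/I)\to K(L/J)\to K(L/J')$. The same holds for $L'$. So passing to homotopy fibres in \eqref{zigzag} gives the maps $\alpha_{J/I,n}$ and their compatibilities.

We may also apply $R\mapsto\ol R$ to \eqref{zigzag} before taking fibres. The resulting isomorphism on $K_0^{\gr}(J/I)$ is the one induced by $\varphi$, because $K_0^{\gr}(J/I)$ embeds in $K_0^{\gr}(L/I)$, and likewise for $L'$. The natural inclusion $\ol R\subseteq M_\Z(R)$ shows that the forgetful map carries this isomorphism to $\alpha_{J/I,0}$. Finally, the monoid $\VV$ of a Leavitt path algebra is generated by homogeneous idempotents \cite[Theorem~4.3]{ag}, and $\VV(J/I)$ is an order ideal of $\VV(L/I)$. Hence the forgetful map takes the positive cone of $K_0^{\gr}(J/I)$ onto that of $K_0(J/I)$, and $\alpha_{J/I,0}$ is an order isomorphism.
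\end{proof}

\section{Changing the rows of an adjacency matrix}

In this section we give conditions under which some rows of an adjacency matrix can be changed without changing its ring. The generators that belong to the other rows are to be kept fixed.

\subsection{Substitutions}

Let $B$ and $B'$ be adjacency matrices on $V$, and let $S\subseteq V$. We write $B\approx_SB'$ if their rows outside $S$ agree and there is a $*$-isomorphism $L(B')\to L(B)$ that fixes every vertex and every edge with source outside $S$. This is an equivalence relation. By Lemma~\ref{amp}(1) it implies $M(B)=M(B')$.

\begin{lem}\label{subst}
Let $B$ and $B'$ have the same rows outside $S$.
\begin{enumerate}[\upshape(1)]
\item If $B_v=B'_v$ in $M(B\setminus S)$ for all $v\in S$, then $B\approx_SB'$.
\item Add a set $X$ of new vertices to both graphs, with any nonzero rows in $\N^{(V)}$. If the enlarged matrices are related by $\approx_{S\cup X}$, then $B\approx_SB'$.
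\end{enumerate}
\end{lem}

\begin{proof}
(1) For $a\in\N^{(V)}$, let $\pi(a)$ be a diagonal matrix that lists the vertices of $a$ with their multiplicities. Let $\sigma_v$ be the row of the edges of $B$ that leave $v$. The relations of $L(B)$ say that the vertices are orthogonal projections and that
\[
\sigma_v=v\sigma_v\pi(B_v),\qquad\sigma_v\sigma_v^*=v,\qquad\sigma_v^*\sigma_v=\pi(B_v).
\]
Consider the pairs $(a,b)$ for which there is a matrix $t$ over $L(B\setminus S)$ with
\begin{equation}\label{mvn}
t=\pi(a)t\pi(b),\qquad tt^*=\pi(a),\qquad t^*t=\pi(b).
\end{equation}
They form a congruence that contains the relations of $M(B\setminus S)$. So there is such a matrix $t_v$ for $(B_v,B'_v)$, for each $v\in S$. The assignments $\sigma'_v\mapsto\sigma_vt_v$ and $\sigma_v\mapsto\sigma'_vt_v^*$, with the other generators fixed, are mutually inverse $*$-homomorphisms.

(2) Restrict the isomorphism to the corners at $V$.
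\end{proof}

A change as in (1) is called a \emph{substitution}. Part (2) allows us to add sources temporarily.

Suppose that a substitution takes place within a hereditary set $H$, meaning that $H$ contains $S$ and the supports of the new rows. By Lemma~\ref{amp}(2), each $B'_v-B_v$ is an integer combination of the rows of $1-B$ in $H\setminus S$. Hence
\begin{equation}\label{substT}
1-B'=(1+N)(1-B),
\end{equation}
where $N$ is supported in $S\times(H\setminus S)$, and so $N^2=0$.

For a finite set $S\subseteq H$, let $\SL(S,H)$ be the group of integer matrices $T$ with $T_u=u$ for $u\notin S$, with $T_u\in\Z^{(H)}$ for $u\in S$, and with $\det T_{SS}=1$. By \eqref{substT}, a substitution within $H$ at one vertex of $S$ multiplies $1-B$ on the left by an element of $\SL(S,H)$. We now prove two converses.

\subsection{Components with several cycles}

Call a nonempty subset $\Gamma$ of an abelian group $G$ a \emph{cone} if it is closed under addition and, for all $\xi\in G$ and $\gamma\in\Gamma$, we have $\xi+n\gamma\in\Gamma$ for large $n$. A nonempty preimage of a cone under a homomorphism is a cone. If $\omega$ is an order unit of a monoid $M$, then the image of $\omega+M$ is a cone in the group completion.

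\begin{lem}\label{cone}
Let $S$ be a finite set with $|S|\ge3$, and let $\Gamma$ be a cone in $\Z^S$.
\begin{enumerate}[\upshape(1)]
\item For $v\in S$, every primitive vector is the row at $v$ of a matrix in $\SL_S(\Z)$ whose other rows lie in $\Gamma$.
\item Any two matrices in $\SL_S(\Z)$ with all rows in $\Gamma$ are joined by a chain of such matrices, in which each step adds one row to another or undoes such an addition.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be a rank two direct summand of $\Z^S$ that contains some $\gamma\in\Gamma$. Choose $\eta$ with primitive image in $\Z^S/P$. After adding a multiple of $\gamma$ we have $\eta\in\Gamma$. Fix $u\ne v$ in $S$. For any primitive $\xi\in P$, the pair $\xi,\eta$ is part of a basis. Since $|S|\ge3$, there is a matrix of determinant $1$ with $\xi$ at $v$ and $\eta$ at $u$. Adding multiples of $\eta$ moves its remaining rows into $\Gamma$. As $P$ can be chosen to contain any given $\xi$, this proves (1).

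For (2), take $P$ to contain the rows at $v$ of both matrices. The construction gives two intermediate matrices with the common row $\eta$. So we may assume that the two given matrices have a common row $\gamma$, in the same position. Their other rows are bases of $\Z^S/\Z\gamma$ with the same orientation, and these are joined by row additions and their inverses. Each basis in this chain can be lifted to $\Gamma$. Two lifts of one basis are joined by adding multiples of $\gamma$ until they coincide. If one basis arises from another by a row addition, then the same addition takes a lift of the second to a lift of the first.
\end{proof}

Let $H$ be hereditary for $B$, and let $S\subseteq H$ be finite. We call $z\in S$ a \emph{hub} of $B$, relative to $S$ and $H$, if $z$ has at least two return paths, every vertex of $S$ has a path to $z$, and $h\preceq z$ for all $h\in H$.

\begin{prop}\label{hub}
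Let $B$ and $B'$ be adjacency matrices on $V$, let $H$ be hereditary for both, and let $S\subseteq H$ be finite. Suppose that $1-B'=T(1-B)$ with $T\in\SL(S,H)$, and that each of $B$ and $B'$ has a hub. Then $B\approx_SB'$.
\end{prop}

\begin{proof}
Let $z$ and $z'$ be the hubs. Add to both graphs two sources $y$ and $y'$, with rows $z$ and $z'$, and include them in $S$ and $H$. The hypotheses persist and now $|S|\ge3$. By Lemma~\ref{subst}(2) it is enough to treat the enlarged graphs.

Let $M=M((B|H)\setminus S)$, which is also $M((B'|H)\setminus S)$. By Lemma~\ref{her}(3), $\omega=\sum_{u\in S}(u+B_u)$ is an order unit of $M$. Call an adjacency matrix $D$ \emph{large} if it agrees with $B$ outside $S$ and $D_u\in u+\omega+\N^{(H)}$ for all $u\in S$.

\medskip
{\bf Step I:} We make $B$ large by substitutions within $H$ at single vertices of $S$.

Consider the monoid of $H\setminus\{y\}$ with the row at $z$ removed. Rewriting along two return paths gives $B_z=2z+c$ in this monoid, for some $c$. By Lemma~\ref{her}(3), $z+c$ is an order unit there. Now make three substitutions, in this order:
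\[
\text{row }z:=z+y+c,\qquad\text{row }y:=z+y+c,\qquad\text{row }z:=2z+y+2c.
\]
Each uses the current row at the other one of the vertices $y,z$. Without using the row at $y$, we now have $z=z+n(z+y+2c)$ for every $n$, and therefore $\omega\le z$. A further substitution thus turns the row at $y$ into $y+b$, with $b\in\omega+\N^{(H)}$.

Every $u\in S\setminus\{y\}$ has a path to $z$, and so to $y$. Hence $y$ lies below the row at $u$ in the monoid of the other rows, and adding $2b$ to the row at $u$ is a substitution. The new row lies in $u+\omega+\N^{(H)}$. This operation removes no edges, so we can perform it for each $u$ in turn. We obtain a large matrix $D\approx_SB$.

The same argument with $z'$ and $y'$ gives a large matrix $D'\approx_SB'$. We have $1-D'=T'(1-D)$ for some $T'\in\SL(S,H)$.

\medskip
{\bf Step II:} We show that $D\approx_SD'$.

Let $G$ be the group completion of $M$, and let $G_\omega$ be the image of $\omega+M$. To a large matrix $Q$ we attach the column $\delta(Q)=([Q_u-u])_{u\in S}$, which has entries in $G_\omega$. Every column with entries in $G_\omega$ arises in this way.

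If $\delta(Q)=\delta(Q')$, then $Q_u$ and $Q'_u$ are order units of $M$ with the same image in $G$. By Lemmas~\ref{amp}(4) and~\ref{subst}(1), $Q\approx_SQ'$. If $u\neq w$ are in $S$, then $w$ occurs in $Q_u$, so replacing $Q_u$ by $Q_u+Q_w-w$ is a substitution. The result is large, and its column is obtained by adding the entry at $w$ to the entry at $u$.

Finally, $\delta(D')=T'_{SS}\,\delta(D)$. The cone $\{\xi\in\Z^S:\xi\,\delta(D)\in G_\omega\}$ contains the rows of the identity matrix and of $T'_{SS}$. So Lemma~\ref{cone}(2) gives $D\approx_SD'$.
\end{proof}

\subsection{Components with one cycle}

\begin{prop}\label{cycle}
Let $B$ and $B'$ be adjacency matrices on $V$. Let $H=S\sqcup H^-$, where $S$ is finite and both $H$ and $H^-$ are hereditary for $B$ and $B'$. Suppose that $M(B|H)=M(B'|H)$, that $h\preceq u$ for all $h\in H$ and $u\in S$, and that each of $B$ and $B'$ has exactly one cycle in $S$. If $1-B'=T(1-B)$ with $T\in\SL(S,H)$, then $B\approx_SB'$.
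\end{prop}

\begin{proof}
Put $M^-=M(B|H^-)$, and choose $w$ on the cycle of $B$ in $S$. Since $S\setminus\{w\}$ contains no cycle, substitutions at single vertices remove the vertices of $S\setminus\{w\}$ from all rows in $S$. We may thus assume that
\[
B_u=n_uw+b_u\quad(u\in S),\qquad b_u\in\N^{(H^-)},\quad n_w=1.
\]
We call this a \emph{normal form at $w$}. By Lemma~\ref{her}(2), every vertex of $H^-$ can be rewritten to descendants of $w$. These lie in $H^-$, so they descend from vertices of $b_w$. Hence $b=b_w$ is an order unit of $M^-$. The numbers $n_u$ are the values of the only surjective homomorphism $M(B|H)\to\N$ that vanishes on $H^-$. So we may also assume that $B'$ is in normal form at some vertex $v$, say $B'_u=n_uv+b'_u$, with the same numbers $n_u$.

\medskip
{\bf Step I:} We reduce to the case $v=w$.

Let $v\ne w$. Then $B_v=w+c$, where $c=b_v$, and $c\le mb$ in $M^-$ for some $m\ge1$. By refinement there are $c_i,d_i\in\N^{(H^-)}$ with $c=c_1+\dots+c_m$ and $c_i+d_i=b$ in $M^-$. Put $y_0=w$ and $y_m=v$, and for $0<i<m$ add a source $y_i$ with row $w+c_1+\dots+c_i$. For $i=m,\dots,1$, substitute $y_{i-1}+c_i$ for the row at $y_i$. Next, for $i=1,\dots,m$, change the rows at $(y_{i-1},y_i)$ by the two substitutions
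\[
(y_{i-1}+b,\ y_{i-1}+c_i)\longmapsto(y_i+d_i,\ y_{i-1}+c_i)\longmapsto(y_i+d_i,\ y_i+b).
\]
Last, for $i=0,\dots,m-1$, substitute $v+d_{i+1}+\dots+d_m$ for the row at $y_i$. The added vertices are sources again, and we delete them.

We have obtained $B''\approx_SB$, with $B''_v=v+b$ and $B''_w=v+d$, where $d=\sum_i d_i$. Moreover
\[
B''_v-v=B_w-w,\qquad B''_w-w=-(B_v-v)+m(B_w-w)+(c+d-mb).
\]
The last term is a combination of the rows of $1-B$ in $H^-$, and $\det\left(\begin{smallmatrix}0&1\\-1&m\end{smallmatrix}\right)=1$. So $1-B''\in\SL(S,H)(1-B)$. Substituting $v+d$ for $w$ in the remaining rows of $S$ puts $B''$ in normal form at $v$.

\medskip
{\bf Step II:} We treat the case $v=w$.

The $S\times S$ blocks of $1-B$ and $1-B'$ are now one matrix $\Delta$, with left kernel $\Z w$. Since $T_{SS}\Delta=\Delta$, the matrix $T_{SS}-1$ vanishes outside the column at $w$. Hence $T_{ww}=\det T_{SS}=1$, and $T_w\in w+\Z^{(H^-)}$. It follows that the order units $b_w$ and $b'_w$ have the same image in the group completion of $M^-$. By Lemma~\ref{amp}(4) they are equal in $M^-$, so after a substitution $B_w=B'_w$.

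For $u\in S\setminus\{w\}$, the rows $B_u$ and $B'_u$ are both equal to $u$ in $M(B|H)$. By Lemma~\ref{her}(1) they are equal in the monoid of the hereditary set $\{w\}\cup H^-$. One more substitution completes the proof.
\end{proof}

\section{An isomorphism criterion for Leavitt path rings}

Let $A$ and $B$ be adjacency matrices on $V$ with $M(A)=M(B)$. They define the same preorder $\preceq$ and the same classes. A subset of $V$ is \emph{closed} if it is hereditary for both matrices. An integer matrix $U$ is \emph{filtered} if $U_{vw}\ne0$ implies $w\preceq v$. Let $\GL_{\preceq}$ be the group of filtered matrices with a filtered inverse. For filtered matrices and a class $p$ we have $(UU')_{pp}=U_{pp}U'_{pp}$. If $S\subseteq p$ is finite, then $\SL(S,V_{\le p})\subseteq\GL_\preceq$.

\begin{defi}\label{matching}
A \emph{matching} from $A$ to $B$ is a pair $(U,Z)$, with $U\in\GL_\preceq$ and $Z\subseteq V$, such that
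\[
1-A=U(1-B),\qquad U_z=z\quad(z\in Z),
\]
and such that every class $p$ is of one of the following types.
\begin{enumerate}[(a)]
\item There is a set $W$ with $C_A(p)\cup C_B(p)\subseteq W\subseteq Z\cap p$, such that $W\cup V_{<p}$ is closed and $(Z\cap p)\setminus W$ is finite.
\item The set $Z\cap p$ is empty, and $C_A(p)$ and $C_B(p)$ are finite and nonempty. For $W=C_A(p)\cup C_B(p)$, the set $W\cup V_{<p}$ is closed and contains $\supp U_w$ for all $w\in W$, and $\det U_{WW}=1$.
\item The set $Z\cap p$ is finite, and $C_A(p)$ and $C_B(p)$ are infinite.
\end{enumerate}
\end{defi}

Note that $A_z=B_z$ for $z\in Z$, and that $(U^{-1},Z)$ is a matching from $B$ to $A$.

\begin{lem}\label{exchange}
Let $(U,Z)$ be a matching from $A$ to $B$, and let $v\in V\setminus Z$. Then there are an adjacency matrix $B'\approx_{V\setminus Z}B$ and a matching $(U',Z')$ from $A$ to $B'$ with $Z\cup\{v\}\subseteq Z'$.
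\end{lem}

\begin{proof}
Let $p$ be the class of $v$. In each case we find $B'\approx_{p\setminus Z}B$ with $1-B'=T(1-B)$, where $T\in\GL_\preceq$ differs from the identity only in rows of $p\setminus Z$. Then
\[
1-A=UT^{-1}(1-B').
\]
The matrix $UT^{-1}$ fixes every vertex $u$ with $T_u=U_u$, and in particular every vertex of $Z$. The diagonal blocks at the other classes do not change, so these classes keep their types.

\medskip
{\bf Type (a).} Put $Y=p\setminus W$ and $P=(Z\cap Y)\cup\{v\}$. The set $P$ is finite and contains no cycle. So we can rewrite each row of $B$ in $Y\setminus P$, using only the rows in $P$, until it contains no vertex of $P$. Doing this for all these rows at once is a substitution; call the result $B^1$. Each edge of $B^1$ comes from a path of $B$, so no cycle of $B^1$ meets $Y$. Also, $V_{\le p}\setminus P$ is hereditary for $B^1$.

We claim that $B^1$ has no path from $\supp(A_v+B_v)$ to $v$. A path from $\supp B_v$ would give a cycle of $B^1$ through $v$. A shortest path from $\supp A_v$ would lie in $P$ and use only rows in $P\setminus\{v\}\subseteq Z$. It would therefore give a cycle of $A$ through $v$. Both are impossible.

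Now $A_v=v=B_v$ in $M(B^1)$. By the claim and Lemma~\ref{her}(1), $A_v=B_v$ in $M(B^1\setminus\{v\})$. Substitute $A_v$ for the row at $v$, and call the result $B'$. By the claim, no cycle of $B'$ meets $Y$. The matrix $T$ is given by \eqref{substT}, applied twice.

It remains to correct $U^1=UT^{-1}$. Put $\kappa=v(U^1)^{-1}-v$. It is supported in $V_{\le p}$, and $\kappa(1-A)=A_v-B'_v=0$. Suppose that $\supp\kappa$ meets $Y$. Since $Y$ contains no cycle and $W\cup V_{<p}$ is hereditary, some $u\in Y\cap\supp\kappa$ receives no edge of $A$ from $\supp\kappa$. The entry of $\kappa(1-A)$ at $u$ is then $\kappa_u\neq0$, a contradiction. Thus $\kappa_v=0$. Let $T^1$ be the identity matrix with its row at $v$ replaced by $v+\kappa$. Then $T^1\in\GL_\preceq$ and $T^1(1-A)=1-A$, and $U'=T^1U^1$ fixes $v$. So $(U',Z\cup\{v\})$ is a matching, and $p$ is still of type (a).

\medskip
{\bf Type (b).} Put $H=W\cup V_{<p}$, and let $T\in\SL(W,H)$ have the rows $U_w$ for $w\in W$. Then $B'=1-T(1-B)$ has the rows of $A$ in $W$ and the rows of $B$ elsewhere. By Lemma~\ref{her}(1), $A$ and $B$ define the same congruence on $\N^{(V_{<p})}$. Hence $M(B'|H)=M(A|H)=M(B|H)$.

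The same alternative of Lemma~\ref{classes} holds for $A$ and for $B$, since it is decided by the monoid. In the first alternative Proposition~\ref{cycle} applies, with $S=W$. In the second, any vertices of $C_B(p)$ and $C_A(p)$ are hubs of $B$ and $B'$ respectively, and Proposition~\ref{hub} applies. So $B'\approx_WB$. The pair $(UT^{-1},Z\cup W)$ is a matching in which $p$ is of type (a).

\medskip
{\bf Type (c).} Put $H=V_{\le p}$. The vertex $v$ has paths in $A$ to infinitely many vertices of $p$. Take a shortest path in $A$ from $v$ to $p\setminus(Z\cup\{v\})$, and let $u_0$ be its range. Its interior vertices lie in $Z$. Choose a finite set $S\subseteq p\setminus Z$, with $|S|\ge3$, that contains $v$, $u_0$, a vertex $z\in C_B(p)$, and $(\supp U_v)\cap(p\setminus Z)$. By Lemma~\ref{classes}, $z$ is a hub of $B$.

The restriction $\xi$ of $U_v$ to $S$ is primitive. Otherwise, modulo some prime, the row at $v$ of the invertible matrix $U_{pp}$ would be a combination of its rows in $Z\cap p$.

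Let $\omega=\sum_{u\in S}(u+B_u)$, an order unit of $M=M((B|H)\setminus S)$. The group completion of $M$ is the quotient of $\Z^{(H)}$ by the rows of $B-1$ in $H\setminus S$. Therefore the set
\[
\Gamma=\big\{\zeta|_S:\zeta\in\Z^{(H)},\ \zeta(B-1)\in\omega+\N^{(H)}\big\}
\]
is the preimage of the image of $\omega+M$ under $\eta\mapsto[\eta(B-1)]$. Since $2z\le z$, we have $z=z+\omega+c$ in $M(B|H)$ for some $c$. So $\omega+c$ is a combination of the rows of $B-1$ in $H$. Thus $\Gamma$ is nonempty, and hence is a cone.

By Lemma~\ref{cone}(1), $\xi$ is the row at $v$ of a matrix in $\SL_S(\Z)$ whose other rows lie in $\Gamma$. Extending these rows, we get $T\in\SL(S,H)$ with
\[
T_v=U_v,\qquad T_u(B-1)\in\omega+\N^{(H)}\quad(u\in S\setminus\{v\}).
\]
Put $B'=1-T(1-B)$. Then $B'_v=A_v$, and $B'_u\in u+\omega+\N^{(H)}$ for the other $u\in S$. So $B'$ is an adjacency matrix, and $H$ is hereditary for it.

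Let $z'\in S\setminus\{v\}$. In $B'$ it carries at least two loops and receives an edge from each vertex of $S\setminus\{v\}$. Our path from $v$ to $u_0$ is also a path of $B'$, so $v$ has a path to $z'$. Moreover $\omega\le z'$ in $M(B')$. Hence $z'$ is a hub of $B'$, and $B'\approx_SB$ by Proposition~\ref{hub}.

Finally, every vertex of $C_B(p)$ has a path to $S$ in $B\setminus S$, and it descends from $\supp\omega$ in $B\setminus S$. So it lies on a closed path of $B'$ through $z'$. Thus $C_{B'}(p)$ is infinite, and $(UT^{-1},Z\cup\{v\})$ is a matching in which $p$ is still of type (c).
\end{proof}

\begin{thm}\label{criterion}
If there is a matching $(U,Z)$ from $A$ to $B$ with $V\setminus Z$ countable, then $A\approx_{V\setminus Z}B$.
\end{thm}

\begin{proof}
Start with $A^0=A$, $B^0=B$ and $Z_0=Z$. We construct matchings $(U^n,Z_n)$ from $A^n$ to $B^n$, where the superscripts are indices and the sets $Z_n$ increase. We also construct $*$-isomorphisms
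\[
\alpha_n\colon L(A^n)\longrightarrow L(A),\qquad\beta_n\colon L(B^n)\longrightarrow L(B)
\]
that fix the vertices, beginning with the identity maps. Each step consists of finitely many applications of Lemma~\ref{exchange}, all in one direction, and we compose $\alpha_n$ or $\beta_n$ with the isomorphisms it provides. Thus $\alpha_{n+1}$ and $\beta_{n+1}$ agree with $\alpha_n$ and $\beta_n$ on the edges with source in $Z_n$.

There are countably many tasks, and we carry out one at each step. For a vertex of $V\setminus Z$, the task is to put it in $Z_{n+1}$. For an edge $e$ of $A$ with source outside $Z$, express $\alpha_n^{-1}(e)$ in terms of finitely many generators of $L(A^n)$. The task is to put the sources of the edges involved in $Z_{n+1}$, changing only $B^n$. For an edge of $B$ the task is the symmetric one.

Now $\bigcup_nZ_n=V$. Define an adjacency matrix $D$ by $D_v=A^n_v=B^n_v$ for $v\in Z_n$. Let $L_n$ be the ring of the graph $D\setminus(V\setminus Z_n)$. By the graded uniqueness theorem, $L_n$ is a subring of each of $L(D)$, $L(A^n)$ and $L(B^n)$, and $L(D)=\bigcup_nL_n$. The restrictions $\alpha_n|_{L_n}$ are compatible, so they define an injective $*$-homomorphism $\alpha\colon L(D)\to L(A)$. It fixes the vertices and the edges with source in $Z$. Every other edge of $A$ lies in its image, because the task for that edge was carried out. So $\alpha$ is an isomorphism, and the same argument applies to the maps $\beta_n$.
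\end{proof}

\section{Graded $K$-theory gives Morita equivalence}

In this section we obtain a matching from \eqref{phi}. To handle infinite emitters we allow edges of degrees other than $1$.

A \emph{weighted matrix} on $V$ is a matrix $\bA$ over $\Lambda^+$, with no zero row, in which every cycle has positive weight. Here each monomial $x^n$ in an entry is read as an edge of weight $n$. For a finite set $X\subseteq V$, expansion in cycles gives
\begin{equation}\label{det}
\det(1-\bA_{XX})\in1+x\Z[x],
\end{equation}
and $(1-\bA_{XX})^{-1}=\sum_{n\geq 0}(\bA_{XX})^n$ over $\Z((x))$.

Let $M^{\gr}(\bA)$ be the monoid generated over $\Lambda^+$ by $V$, with the relations $v=\bA_v$. It is the monoid of a row-finite graph on $V\times\Z$, so Lemmas~\ref{amp} and~\ref{her} apply to it. We write $A$, $B$, $U$ for the values of $\bA$, $\bB$, $\bU$ at $x=1$. Setting $x=1$ in $M^{\gr}(\bA)$ gives $M(A)$.

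\begin{lem}\label{weighted}
Let $\bA$ and $\bB$ be weighted matrices on $V$ with $M^{\gr}(\bA)=M^{\gr}(\bB)$, so that $M(A)=M(B)$.
\begin{enumerate}[\upshape(1)]
\item There is an invertible matrix $\bU$ over $\Lambda$ with $1-\bA=\bU(1-\bB)$, which maps $\Lambda^{(H)}$ onto itself for every closed set $H$.
\item For every class $p$, the sets $C_A(p)$ and $C_B(p)$ are both empty, both finite and nonempty, or both infinite.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $H$ is closed, then $\bA|H$ and $\bB|H$ define the same congruence, by Lemma~\ref{her}(1). So the rows of $1-\bA$ in $H$ and the rows of $1-\bB$ in $H$ span the same $\Lambda$-module. By \eqref{det} both families are linearly independent. Let $\bU$ be the change of basis for $H=V$.

(2) Take the graded monoid of $V_{\le p}$ and set the generators in $V_{<p}$ equal to zero. The resulting monoid $N$ is the same for $\bA$ and $\bB$. It is generated over $\Lambda^+$ by $p$, with the relations $v=v\bA_{pp}$. We show that $N$ decides which case holds for $C=C_A(p)$.

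If $C\neq\emptyset$, then $\bA_{pp}$ has no zero row, by Lemma~\ref{classes}. So any $z\in C$ is nonzero in $N$, and $x^nz\le z$ for some $n>0$. If $C=\emptyset$, then any finite set of the relations presents a free $\Lambda^+$-semimodule, since the relations can be used one at a time to eliminate generators. An equation $a=x^na+c$ with $n>0$ follows from finitely many relations, so comparing top degrees gives $a=0$. Thus $N$ detects whether $C$ is empty.

Let $C\ne\emptyset$, and let $G=\Coker(1-\bA_{pp})$ be the group completion of $N$. By Lemma~\ref{her}(2), $G$ is generated by $C$. If $C$ is finite, then $G$ is annihilated by $\det(1-\bA_{CC})\neq0$. If $C$ is infinite, we claim that no $z\in C$ is a torsion element. Suppose that $fz=\xi(1-\bA_{pp})$ with $0\ne f\in\Lambda$. Choose a finite set $X\subseteq p$ that contains $\supp\xi$ and a path from $z$ to some $u\notin\supp\xi$. Then $\xi=fz\sum_n(\bA_{XX})^n$. The entry of the right side at $u$ is nonzero, a contradiction.
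\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
Let $E$ and $F$ be row-countable graphs, $k$ a field, and
\[
\varphi\colon K_0^{\gr}(L_k(E))\longrightarrow K_0^{\gr}(L_k(F))
\]
an isomorphism of ordered $\Z[x,x^{-1}]$-modules. Then there are adjacency matrices $A$ and $B$ on a set $V\supseteq E^0\sqcup F^0$, countable if $E$ and $F$ are, with the following properties. The corner of $L(A)$ at $E^0$ is $L_\Z(E)$, the corner of $L(B)$ at $F^0$ is $L_\Z(F)$, both corners are full, and there is a $*$-isomorphism $L(A)\to L(B)$ that fixes the vertices. Moreover, for every unital ring $R$:
\begin{enumerate}[\upshape(1)]
\item $L_R(E)$ and $L_R(F)$ are Morita equivalent;
\item if $E^0$ and $F^0$ are finite and $\varphi([L_k(E)])=[L_k(F)]$, then $L_\Z(E)\cong L_\Z(F)$ as $*$-rings, and hence $L_R(E)\cong L_R(F)$.
\end{enumerate}
\end{thm}

\begin{proof}
{\bf Step I:} We apply the desingularisation of Drinen and Tomforde \cite{dt}, with weights.

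At each vertex $v$ of $E$ that is not regular, attach a tail with vertices $v=v_0,v_1,\dots$ and edges $f_j$ from $v_{j-1}$ to $v_j$. If $v$ emits $e_1,e_2,\dots$, replace $e_j$ by an edge $g_j$ from $v_{j-1}$ to $r(e_j)$. Give the edges $f_j$ weight $0$ and all other edges weight $1$. We get a weighted matrix $\bA^E$ on a set $V_E\supseteq E^0$.

Put $X_j=\{e_1,\dots,e_j\}$, or $X_j=\emptyset$ if $v$ is a sink. By \eqref{pres}, $v_j\mapsto q_{v,X_j}$ defines an isomorphism $M^{\gr}(\bA^E)\cong\VV^{\gr}(L_k(E))$. Its inverse sends $q_{v,X}$ to $v_j+x\sum_{e\in X_j\setminus X}r(e)$, for any $X_j\supseteq X$.

The assignment $e_j\mapsto f_1\cdots f_{j-1}g_j$ defines a $*$-homomorphism $L_\Z(E)\to L(A^E)$. It is graded if $L(A^E)$ is graded by weight, so it is injective. It sends $q_{v,X_j}$ to $f_1\cdots f_jf_j^*\cdots f_1^*$, so its image contains every $\mu\nu^*$ where $\mu$ and $\nu$ are paths that start in $E^0$. The image is thus the corner at $E^0$. This corner is full, since every vertex descends from $E^0$. In the same way $F$ gives a weighted matrix $\bB^F$ on a set $V_F$.

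\medskip
{\bf Step II:} We put the two graphs on the set $V=V_E\sqcup V_F$.

Identify $M^{\gr}(\bA^E)$ with $M^{\gr}(\bB^F)$ by means of $\varphi$. Extend $\bA^E$ to a weighted matrix $\bA$ on $V$ by letting $\bA_w$, for $w\in V_F$, be an element of $(\Lambda^+)^{(V_E)}$ that represents $w$. Extend $\bB^F$ to $\bB$ symmetrically. Then $M^{\gr}(\bA)=M^{\gr}(\bB)$. We have only added sources whose edges end in the old vertex set, so $L_\Z(E)$ and $L_\Z(F)$ are full corners of $L(A)$ and $L(B)$.

Let $p$ be a class that contains cycles. Then $C_A(p)\subseteq V_E$ and $C_B(p)\subseteq V_F$, and both are nonempty by Lemma~\ref{weighted}(2). By Lemma~\ref{her}(2), the row $\bA_w$ at $w\in C_B(p)$ can be rewritten until it involves only descendants of $C_A(p)$. We use this representative instead, and we treat the rows of $\bB$ at $C_A(p)$ likewise. These choices, made for all such $p$, do not affect the monoids, the classes or the cycles. They ensure that $C_A(p)\cup C_B(p)\cup V_{<p}$ is closed.

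\medskip
{\bf Step III:} We show that $(U,\emptyset)$ is a matching, where $\bU$ is given by Lemma~\ref{weighted}(1).

The sets $V_{\le p}$ are closed, so $U\in\GL_\preceq$. A class without cycles is of type (a), with $W=\emptyset$. A class with $C_A(p)$ infinite is of type (c). In the remaining case $W=C_A(p)\cup C_B(p)$ is finite. Since $W\cup V_{<p}$ and $V_{<p}$ are closed, the rows of $\bU$ in $W$ are supported in $W\cup V_{<p}$, the block $\bU_{WW}$ is invertible over $\Lambda$, and
\[
1-\bA_{WW}=\bU_{WW}(1-\bB_{WW}).
\]
So $\det\bU_{WW}=\pm x^j$ for some $j$, and \eqref{det} forces $\det\bU_{WW}=1$. Thus $p$ is of type (b).

\medskip
{\bf Step IV:} We construct the isomorphism $L(A)\to L(B)$.

If $V$ is countable, this is Theorem~\ref{criterion}. In general, by Zorn's Lemma, there is a maximal pair $(H,\psi)$ in which $H$ is closed and $\psi\colon L(A|H)\to L(B|H)$ is a $*$-isomorphism that fixes the vertices. Suppose that $H\ne V$. As $A$ and $B$ are row-finite, there is a closed set $H'\supsetneq H$ with $H'\setminus H$ countable. By Lemma~\ref{classes}, a closed set that meets $p$ contains $C_A(p)\cup C_B(p)$. So our matching restricts to $H'$, and for the rest of this step we replace $V$ by $H'$.

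Let $T\in\GL_\preceq$ have the rows of $U$ in $H$ and the rows of the identity elsewhere. Then $B'=1-T(1-B)$ has the rows of $A$ in $H$ and the rows of $B$ elsewhere. The rings $L(B')$ and $L(B)$ arise from $L(A|H)$ and $L(B|H)$ by adjoining the same generators and relations, and these relations involve no edges with source in $H$. So $\psi$ extends to a $*$-isomorphism $L(B')\to L(B)$ that fixes the vertices.

The pair $(UT^{-1},H)$ is a matching from $A$ to $B'$. Indeed, a class that misses $H$ keeps its type, and a class $p$ that meets $H$ is of type (a), with $W=p\cap H$. Theorem~\ref{criterion} gives a $*$-isomorphism $L(A)\to L(B')$ that fixes the vertices and the subring $L(A|H)$. The composite extends $\psi$ to $H'$, contrary to maximality.

\medskip
{\bf Step V:} We deduce (1) and (2).

After tensoring with $R$, the rings $L_R(E)$ and $L_R(F)$ are full corners of one ring with local units. This gives (1). In the situation of (2), we have $\sum_{v\in E^0}v=\sum_{w\in F^0}w$ in $M(B)$. So there is a matrix $t$ over $L(B)$ as in \eqref{mvn} for these two elements. The sum $u$ of its entries satisfies $uu^*=\sum_{v\in E^0}v$ and $u^*u=\sum_{w\in F^0}w$, and $a\mapsto u^*au$ is a $*$-isomorphism between the two corners.
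\end{proof}

The next example shows that Theorem~\ref{main}, unlike Theorem~\ref{thmFK}, does not extend to all graphs.

\begin{exm}\label{uncountable}
Let $E$ and $F$ each have one vertex, with $\aleph_0$ and $\aleph_1$ loops respectively. By \S\ref{grmonoid}, both graded Grothendieck groups are $\Lambda$. In both, the class of the unit is $1$ and the positive cone is generated over $\Lambda^+$ by the elements $1-nx$, $n\ge0$. But $L_{\mathbb Q}(E)$ is a countable unital ring and $L_{\mathbb Q}(F)$ is an uncountable one, so they are not Morita equivalent.
\end{exm}

\section{Graph $C^*$-algebras and infinite strongly connected graphs}

The application in \cite{ahl} was that shift equivalent finite graphs without sinks have stably isomorphic $C^*$-algebras, and Boyle \cite{boyle} strengthened the conclusion to flow equivalence. With graded $K$-theory in place of shift equivalence, and equivalence of groupoids in place of flow equivalence, both results hold for all countable graphs.

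\begin{cor}\label{cstar}
Let $E$ and $F$ be countable graphs for which there is an isomorphism \eqref{phi}. Then $C^*(E)$ and $C^*(F)$ are stably isomorphic, and the graph groupoids of $E$ and $F$ are equivalent. In the situation of Theorem~\ref{main}(2), the $C^*$-algebras are isomorphic, and so are the groupoids.
\end{cor}

\begin{proof}
The $C^*$-algebra of a graph is the enveloping $C^*$-algebra of its Leavitt path ring, so $C^*(A)\cong C^*(B)$. These separable algebras contain $C^*(E)$ and $C^*(F)$ as full corners, by \cite[Theorem~2.11]{dt} and because $V_E$ and $V_F$ are hereditary in $A$ and $B$ respectively. This gives the stable isomorphism.

Carlsen \cite{carlsen} proved that countable graphs whose Leavitt path rings over $\Z$ are $*$-isomorphic have isomorphic groupoids. The groupoid of $E$ is the restriction of that of $A$ to the paths that start in $E^0$, an open set that meets every orbit. The same holds for $F$ and $B$, so the two groupoids are equivalent. The last statement follows in the same way from $L_\Z(E)\cong L_\Z(F)$.
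\end{proof}

In a class of type (c), Definition~\ref{matching} imposes no condition on a determinant. So the sign that appears in Franks's theorem \cite{franks} is not needed for infinite graphs.

\begin{prop}\label{KP}
Let $E$ and $F$ be countable strongly connected graphs with infinitely many edges. If $K_i(C^*(E))\cong K_i(C^*(F))$ for $i=0,1$, then $L_R(E)$ and $L_R(F)$ are Morita equivalent for every unital ring $R$.
\end{prop}

\begin{proof}
The desingularisations $A^E$ and $B^F$ are strongly connected and have infinitely many vertices. By \cite{dt} and \cite[Theorem~3.2]{rs}, we have $K_0(C^*(E))\cong\Coker(1-A^E)$ and $K_1(C^*(E))\cong\Ker(1-A^E)$, and similarly for $F$.

Every nonzero element of $M(A^E)$ is an order unit. By Lemma~\ref{amp}(4), the map $M(A^E)\setminus\{0\}\to\Coker(1-A^E)$ is injective. Since $2z\le z$ for a vertex $z$, some order unit has image $0$, so the map is also surjective. Therefore $M(A^E)\cong M(B^F)$.

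Adding sources as in Step II of the proof of Theorem~\ref{main}, now without weights, we obtain adjacency matrices $A$ and $B$ on $V=V_E\sqcup V_F$ with $M(A)=M(B)$. The maps $1-A$ and $1-B$ have the same image, which is a free abelian group. Their kernels are isomorphic, because adding sources does not change the kernel. Splitting both maps over their image gives an automorphism $U$ of $\Z^{(V)}$ with $1-A=U(1-B)$. There is only one class, and it is of type (c) for $Z=\emptyset$. By Theorem~\ref{criterion}, $L(A)\cong L(B)$, and the result follows as before.
\end{proof}

\end{document}
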